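\documentclass[nofootinbib,aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IPR}{{\rm IPR}}

\begin{document}

\title{Exact spatial variance of a disordered chain with structured long-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity mode couples distant localized states of a disordered chain and can make transport improve with disorder. Gurevich and Kolodrubetz recently expressed the spatial variance of such a chain, approximately, through the inverse participation ratio in the Anderson eigenbasis, and left the calculation of that ratio open. We calculate it exactly in the thermodynamic limit, at every disorder strength $W$, and prove that their variance relation becomes exact there. For uniform long-range amplitudes, the variance in units of its extended-state value lies between two constant multiples of $W^{2/3}$ at weak disorder. This power is set by the band-edge states. A commensurate standing wave suppresses the variance more strongly, to $O(W)$. For random amplitudes the variance tends to a nonzero constant, given by an elementary integral that depends only on the ratio of their squared mean to their variance. We also obtain the disorder-independent plateau, which agrees with the published numerical values without any fitted parameter.
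\end{abstract}

\maketitle

\section{Introduction}

Static disorder limits the distance over which an exciton can move in a molecular wire, because it localizes every eigenstate in one dimension~\cite{Anderson,KS}. A cavity mode opens a second channel, which connects all pairs of sites. The eigenstates then occupy several distant regions at once~\cite{Botzung}. As the disorder grows, the chain passes through a disorder-enhanced transport (DET) regime and reaches a plateau of disorder-independent transport (DIT)~\cite{Chavez}. Enhancement by disorder occurs in other long-range models as well~\cite{Zanardini}.

Gurevich and Kolodrubetz~\cite{GK} described DET as the exit from a regime of suppressed spatial variance (SSV). Their main result is
\begin{equation}
\langle\sigma_T^2\rangle\simeq\langle\IPR_T^A\rangle\langle\sigma_A^2\rangle
+\big(1-\langle\IPR_T^A\rangle\big)\sigma_{\rm ex}^2 .
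\label{eq:GK}
\end{equation}
Here $\sigma_T^2$, $\sigma_A^2$ and $\sigma_{\rm ex}^2$ are the variances of a full, an Anderson and an extended eigenstate, and $\IPR_T^A$ is the inverse participation ratio of a full eigenstate in the Anderson basis. Their derivation drops interference terms and factorizes a disorder average. The function $\langle\IPR_T^A\rangle$ is supplied numerically, and its analytical form is posed as an open problem.

Exact results are available when nearest-neighbor hopping is absent. That limit is the Richardson model~\cite{Modak}. For uniform amplitudes, Ossipov calculated its eigenfunction moments~\cite{Ossipov}, Aizenman, Shamis and Warzel established its local scaling limit~\cite{ASW}, and Dubail \emph{et al.} solved the related arrowhead model~\cite{Dubail}. The SSV regime is absent in this limit.

Our work solves the problem with nearest-neighbor hopping included. We obtain the thermodynamic limits of $\langle\IPR_T^A\rangle$ and of the spatial variance without either approximation, and we determine how they depend on weak disorder for different amplitude profiles.

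Section~\ref{sec:model} defines the model. Section~\ref{sec:rich} solves an auxiliary Richardson model, and Sec.~\ref{sec:sol} gives the resulting solution of the chain. Sections~\ref{sec:ssv}, \ref{sec:per} and~\ref{sec:rand} treat uniform, periodic and random amplitudes. Section~\ref{sec:num} compares with published data, and Sec.~\ref{sec:out} concludes. The appendices contain the convergence proof and the estimates for the Anderson chain.

\section{Model}
\label{sec:model}

On a ring of $N$ sites we take
\begin{equation}
H=H_A-\gamma\sum_{i,j}\eta_i\eta_j|i\rangle\langle j|,\qquad
H_A=-\sum_j\big(|j\rangle\langle j+1|+{\rm h.c.}\big)+\sum_j\epsilon_j|j\rangle\langle j| ,
\end{equation}
with the nearest-neighbor hopping $J$ as the unit of energy. The $\epsilon_j$ are independent, with density $p=1/W$ on $[-W/2,W/2]$ and variance $v=W^2/12$. The $\eta_j$ are real, bounded, almost surely nonzero, and independent of each other and of the $\epsilon_j$. Their distribution is periodic in $j$. This covers $\eta_j=1$, identically distributed random amplitudes, and commensurate standing waves with no node exactly on a site.

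We assume that $\kappa=\lim_{N\to\infty}1/(\gamma N)$ exists and is finite. A fixed $\gamma\ne0$, as in Ref.~\cite{GK}, gives $\kappa=0$.

For a normalized real state,
\begin{equation}
\IPR=\sum_j\psi(j)^4,\qquad
\sigma^2=\frac12\sum_{i,j}\psi(i)^2\psi(j)^2\,{\rm dist}^2(i,j),
\end{equation}
where the distance is measured along the ring. We set $\sigma_{\rm ex}^2=N^2/24$. The subscripts $T$ and $A$ refer to $H$ and $H_A$. The symbol $\E$ denotes an expectation, and $\langle\cdots\rangle$ also includes the average over eigenstates. The letters $c,C$ denote positive constants that may change from line to line. They are independent of $W$ except in Appendix~\ref{app:limit}.

To an Anderson eigenstate $\psi_n$ with energy $\mu_n$ we attach
\begin{equation}
f_n=\sum_j\eta_j\psi_n(j),\qquad w_n=f_n^2,\qquad P_n=\sum_j\psi_n(j)^4 .
\end{equation}
The eigenvalues $\lambda_k$ of $H$ and the overlaps $A_{nk}=\langle\psi_n|\psi_k^T\rangle$ obey~\cite{GK}
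\begin{equation}
\sum_n\frac{w_n}{\mu_n-\lambda_k}=\frac1\gamma,\qquad
A_{nk}\propto\frac{f_n}{\mu_n-\lambda_k},\qquad
\IPR_T^A=\sum_nA_{nk}^4 .
\label{eq:sec}
\end{equation}

The solution will involve only the infinite chain without the cavity. Define the joint distribution $\nu$ of $(\mu,w,P)$ in that chain by
\begin{equation}
\int\Phi\,d\nu=\E\sum_n\psi_n(0)^2\,\Phi(\mu_n,w_n,P_n).
\label{eq:nu}
\end{equation}
For periodic profiles the origin is also averaged over one period. The energy marginal of $\nu$ is the density of states $\rho(E)$, and an overline denotes the $\nu$ average at fixed $E$. The absorption spectrum and its Stieltjes transform are
\begin{equation}
S(E)=\rho(E)\,\overline w,\qquad g(z)=\int\frac{S(E)\,dE}{E-z},\qquad g(E+i0)=h(E)+i\pi S(E).
\end{equation}
The measure $S\,dE$ is the limit of the mean spectral measure of $|\eta\rangle/\sqrt N$ (Appendix~\ref{app:limit}). Equation~(\ref{eq:ricc}) expresses $\nu$ through a one-dimensional recursion.

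\section{The Richardson model with Poisson levels}
\label{sec:rich}

We first solve the problem that emerges near a fixed energy $E$ with $\rho(E)>0$. Let the levels $t_n$ form a Poisson process of density $\rho$ on the real line. Give them independent marks $(w_n,P_n)$, drawn from $\nu$ at energy $E$. Appendix~\ref{app:limit} shows that $w>0$ and $\overline{w^2}<\infty$. Set
\begin{equation}
F(z)=h+\sum_n\frac{w_n}{t_n-z},\qquad a_{nk}=\frac{w_n}{(t_n-z_k)^2F'(z_k)} .
\label{eq:F}
\end{equation}
The sum is cut off symmetrically at infinity, and the $z_k$ are the roots of $F=\kappa$. The weights $a_{nk}$ correspond to $A_{nk}^2$ and satisfy $\sum_na_{nk}=1$.

Write $Y=F(z)-\kappa$ and $D=F'(z)$ for real $z$. Throughout, $Z$ and $Z'$ are independent standard Gaussian variables. The Poisson exponential formula gives, for every $z$,
\begin{align}
\ln\E\,e^{i\alpha Y-\beta^2D/2}
&=i\alpha(h-\kappa)-\rho\int dt\;\overline{1-\cos(\alpha w/t)\,e^{-\beta^2w/2t^2}}\nonumber\\
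&=i\alpha(h-\kappa)-\pi\rho\,\E'\big|\alpha w'+\beta\sqrt{w'}Z'\big| .
\label{eq:char}
\end{align}
Here $\E'$ averages over $Z'$ and an independent mark $w'$. The second line follows by writing the damped cosine as $\E_{Z'}\cos[(\alpha w+\beta\sqrt wZ')/t]$ and using $\int[1-\cos(a/t)]dt=\pi|a|$.

Now insert one more level $t$ with mark $(w,P)$. A point $z$ is a root of the new secular equation exactly when $t=z-w/Y(z)$. The weight of the inserted level in that eigenstate is
\begin{equation}
a=\frac{Y^2}{Y^2+wD}=\frac{dz}{dt}.
\end{equation}
By the Mecke formula, an expected sum over Poisson levels equals an integral $\rho\,dt$ over an inserted level. Changing variables from $t$ to $z$ removes one power of $a$. For $\varphi\ge0$ with unit integral we therefore have $\E\sum_k\varphi(z_k)=\rho$ and
\begin{equation}
\E\sum_k\varphi(z_k)\sum_na_{nk}^2P_n=\rho\,\overline{P(1-u)},\qquad
u(E,w)\equiv\E\,\frac{wD}{Y^2+wD}.
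\label{eq:mecke}
\end{equation}
The same identity holds with $P$ replaced by $1$.

To evaluate $u$, we use $\E[(1-Z^2)e^{isZY}]=s^2Y^2e^{-s^2Y^2/2}$ at fixed $Y$. It implies
\begin{equation}
a=\int_0^\infty\frac{ds}{s}\,\E_Z\big[(1-Z^2)\,e^{isZY-s^2wD/2}\big].
\end{equation}
The $s$ integrand is nonnegative, so the Poisson average can be taken inside. By Eq.~(\ref{eq:char}), it replaces the exponential with $e^{-s\Lambda}$, where $\Lambda=|Z|B-iZ(h-\kappa)$ and
\begin{equation}
B(w,Z)=\pi\rho\,\E'\left|w'+\sqrt{ww'}\,\frac{Z'}{Z}\right| .
\label{eq:B}
\end{equation}
Since $\E(1-Z^2)=0$, we may subtract $e^{-s}$ from $e^{-s\Lambda}$. The double integral then converges absolutely, because ${\rm Re}\,\Lambda$ is bounded away from zero and $|\Lambda|$ grows at most linearly in $|Z|$. The $s$ integral equals $-\ln\Lambda$. Using $\E[(Z^2-1)\ln|Z|]=1$, we obtain
\begin{equation}
u(E,w)=\frac12\,\E_Z\Big\{(1-Z^2)\ln\big[(h-\kappa)^2+B(w,Z)^2\big]\Big\}.
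\label{eq:u}
\end{equation}
For $w\equiv1$ and $h=0$, the quantity $1-u$ reduces to the inverse participation ratio that Ossipov found by supersymmetry~\cite{Ossipov}.

\section{Analytical solution in the Anderson eigenbasis}
\label{sec:sol}

Anderson states within $O(1/N)$ of a given energy lie far apart on the ring, and their energies, couplings and positions become independent. The remaining states contribute the constant $h(E)$ to the secular equation. Appendix~\ref{app:limit} proves both statements, together with the convergence of the eigenvectors. This gives our principal result.

\emph{For every $W>0$ and every amplitude profile of Sec.~\ref{sec:model},}
\begin{equation}
\lim_{N\to\infty}\frac{\langle\sigma_T^2\rangle}{\sigma_{\rm ex}^2}
=1-\lim_{N\to\infty}\langle\IPR_T^A\rangle=V(W),
\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
V(W)=\frac12\int dE\,\rho(E)\;
\overline{\E_Z\Big\{(1-Z^2)\ln\big[(h(E)-\kappa)^2+B(w,Z)^2\big]\Big\}} .
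\label{eq:V}
\end{equation}
\emph{In addition, $\langle\IPR_T\rangle\to\int P(1-u)\,d\nu$.}

Because $\langle\sigma_A^2\rangle/N^2\to0$, Eq.~(\ref{eq:main}) proves Eq.~(\ref{eq:GK}) at leading order in $N$, and Eq.~(\ref{eq:V}) supplies its unknown function. Equation~(\ref{eq:mecke}) shows that $0<V<1$. For fixed $\gamma\ne0$, the limit depends on neither the size nor the sign of $\gamma$.

Reference~\cite{GK} also proposed $\langle\IPR_T\rangle\simeq\langle\IPR_T^A\rangle\langle\IPR_A\rangle$. The right side exceeds the left, in the limit, by exactly the covariance of $P$ and $u$ under $\nu$.

Unless stated otherwise we now take $\kappa=0$. Two bounds will be useful. Let $\theta=\pi S/|g|=\sin\arg g$, evaluated at $E+i0$. The Jensen and Cauchy--Schwarz inequalities give
\[
(\pi S)^2\le B^2\le(\pi S)^2\Big(1+\frac{w}{\overline wZ^2}\Big).
\]
Subtract $\ln|g|^2$ from the logarithm in Eq.~(\ref{eq:u}), which leaves it nonnegative, and bound $1-Z^2$ by $1$. Since $\int\ln(1+a^2/z^2)dz=2\pi|a|$, we find $u\le\theta\sqrt{\pi w/2\overline w}$. Hence
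\begin{equation}
V\le\sqrt{\pi/2}\int\rho\,\theta\,dE .
\label{eq:up}
\end{equation}

For the opposite direction, Eq.~(\ref{eq:char}) shows that $Y$ is a Cauchy variable with center $h$ and width $\pi S$, and that $D$ has the distribution of $2\pi(\rho\overline{|f|})^2/Z^2$. Each of the events $|Y|\le4|g|$ and $D\ge(\rho\overline{|f|})^2$ has probability above $3/4$. Thus
\begin{equation}
u(E,w)\ge\frac12\,\frac{w(\rho\overline{|f|})^2}{16|g|^2+w(\rho\overline{|f|})^2}.
\label{eq:low}
\end{equation}

\section{Origin of the SSV regime}
\label{sec:ssv}

We now determine how the variance recovers from the SSV regime. \emph{For $\eta_j=1$ and all sufficiently small $W$,}
\begin{equation}
c\,W^{2/3}\le V(W)\le C\,W^{2/3}.
\label{eq:23}
\end{equation}

Measure the energy from the lower band edge, $x=E+2$, and put $\ell=W^{-2/3}$. The length $\ell$ and the energy $\ell^{-2}$ are the familiar band-edge scales~\cite{Halperin,DG}. The argument below shows that a fraction of order $1/\ell$ of the states, located at this edge, remains strongly mixed however weak the disorder is. All other states together contribute no more than these.

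\subsection{Upper bound}

Normalize $\int S=1$, regard $g$ as a function of the shifted energy, and define
\[
\Delta(y)=\int\frac{x^2}{x^2+y^2}\,S\,dx=1-y\,{\rm Im}\,g(iy).
\]
The function $\ln[-zg(z)]$ is analytic in the upper half-plane, vanishes at infinity, and has a bounded imaginary part. It therefore has the exponential Herglotz representation~\cite{AD}
\[
\ln[-zg(z)]=\frac1\pi\int\frac{\arg g(x+i0)-\pi\,1_{x>0}}{x-z}\,dx .
\]
For either sign of $x$, we have $x(\arg g-\pi1_{x>0})\le-|x|\theta$. Taking the real part at $z=iy$ and using $y|g(iy)|\ge1-\Delta(y)$ gives
\begin{equation}
\int\frac{|x|\,\theta}{x^2+y^2}\,dx\le-\pi\ln[1-\Delta(y)] .
\label{eq:sum}
\end{equation}
This holds for any amplitude profile and any origin of $x$. A narrow absorption line thus limits the mixing away from the line.

Appendix~\ref{app:est} proves
\begin{equation}
\Delta(y)\le Cvy^{-3/2}\quad(\ell^{-2}\le y\le1),\qquad
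\rho(E)\le\frac{C}{\sqrt{4-E^2}}\quad(|E|<2),\qquad
\int_{x<0}\rho\,dE\le\frac C\ell .
\label{eq:est1}
\end{equation}
Fix $K\ge1$ so that $\Delta(K\ell^{-2})\le1/4$ for small $W$. We split the integral in Eq.~(\ref{eq:up}) into three ranges.

The range $x<K\ell^{-2}$ contains a fraction at most $C/\ell$ of the states. On an interval $[y,2y]$ with $K\ell^{-2}\le y\le1$, Eq.~(\ref{eq:sum}) gives $\int\theta\le Cvy^{-1/2}$, and hence $\int\rho\theta\le Cv/y$. The sum over dyadic $y$ is at most $Cv\ell^2\le C/\ell$. For $x\ge1$, the Wegner bound $\rho\le1/W$ and Eq.~(\ref{eq:sum}) at $y=1$ give at most $Cv/W\le CW$. Together these prove the upper bound in Eq.~(\ref{eq:23}).

\subsection{Lower bound}

Let $I=\{|x|\le K\ell^{-2}\}$. The choice of $K$ ensures that $\int_Iw\,d\nu\ge1/2$. We must exclude the possibility that a few very bright states carry this weight. Appendix~\ref{app:est} proves that, for small $W$,
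\begin{equation}
\rho\le C\ell\ \text{ on }I,\qquad
Q(j)\equiv\E\sum_{\mu_n\in I}|\psi_n(0)\psi_n(j)|\le\frac C\ell\,e^{-c|j|/\ell}.
\label{eq:est2}
\end{equation}
We have $w\le\|\psi\|_1^2$. By translation invariance, a factor $\psi_n(0)^2\|\psi_n\|_1$ in the average~(\ref{eq:nu}) can be replaced by $|\psi_n(0)|$. For $M\ge12$ this gives
\begin{equation}
\int_Iw\,1_{w>M\ell}\,d\nu
\le\E\sum_{\mu_n\in I}|\psi_n(0)|\,\|\psi_n\|_1\,1_{\|\psi_n\|_1^2>M\ell}
\le2\sum_{|j|>M\ell/12}Q(j)\le Ce^{-cM}.
\end{equation}
The middle step holds because the sites $|j|\le M\ell/12$ contribute at most $\sqrt{M\ell}/2$ to $\|\psi_n\|_1$.

States with $w<\delta\ell$ carry weight at most $\delta\ell\int_I\rho\le C\delta$. Choose $M$ and $\delta$ so that each of these two contributions is below $1/8$. The density $\rho_*(E)$ of states with $w\ge\delta\ell$ then satisfies $\int_I\rho_*\ge1/(4M\ell)$. Since $\rho_*\le C\ell$ and $|I|=2K\ell^{-2}$, we have $\rho_*\ge c\ell$ on a set of measure at least $c\ell^{-2}$.

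Kolmogorov's weak-type inequality states that $|g(E+i0)|>s$ only on a set of measure at most $(C/s)\int S$. Thus $|g|\le C\ell^2$ on at least half of the set just found. There, $\rho\overline{|f|}\ge\rho_*\sqrt{\delta\ell}$, so $w(\rho\overline{|f|})^2\ge c\ell^4$ whenever $w\ge\delta\ell$. Equation~(\ref{eq:low}) gives $u\ge c$ for these states. They form a fraction at least $c/\ell$ of all states, which completes the proof of Eq.~(\ref{eq:23}).

\section{Periodic long-range amplitudes}
\label{sec:per}

Let $\eta_j=\cos(\omega j+\phi)\ne0$, with $\omega/2\pi$ rational and $0<\omega<\pi$. Set $x=E+2\cos\omega$. On a commensurate ring, $(H_A+2\cos\omega)|\eta\rangle$ has components $\epsilon_j\eta_j$. The normalized absorption line therefore has second moment $v$, and $\Delta(y)\le v/y^2$. Letting $y\to\infty$ in Eq.~(\ref{eq:sum}) gives $\int|x|\theta\,dx\le\pi v$.

The line now lies inside the band, so Eq.~(\ref{eq:est1}) gives $\rho\le C$ on a fixed neighborhood of $x=0$. In Eq.~(\ref{eq:up}), the range $|x|\le W$ contributes at most $CW$, and the rest of this neighborhood at most $Cv/W$. Outside it, $\rho\le1/W$ gives $Cv/W$ again. Hence, \emph{for small $W$,}
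\begin{equation}
V(W)\le C_\omega W .
\label{eq:per}
\end{equation}
The uniform and periodic profiles give similar curves at $N=1000$~\cite{GK}. Equations~(\ref{eq:23}) and~(\ref{eq:per}) show that they separate in long chains, where the standing wave gives a variance smaller by a factor $O(W^{1/3})$. We do not claim that the power in Eq.~(\ref{eq:per}) is optimal.

\section{Random amplitudes and the DIT plateau}
\label{sec:rand}

Let the $\eta_j$ be identically distributed, with mean $\eta_{\rm av}$ and variance $\sigma_\eta^2$. Equation~(\ref{eq:V}) can then be evaluated at both ends of the disorder range.

We use the following continuity property. Suppose that $\rho$, $h$, $\kappa$, the distribution of $w$, and $\overline w$ converge at a given energy, with limiting $\rho,w>0$ and with $\overline w$ tending to the mean of the limiting distribution. Then $(Y,D)$ converges in distribution by Eq.~(\ref{eq:char}), and $\overline u$ converges because the function averaged in Eq.~(\ref{eq:mecke}) is bounded. If $\rho$ converges in $L^1$, convergence of the other quantities in measure suffices for $V$, by passing to subsequences.

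\subsection{Weak disorder}

\emph{For $\sigma_\eta>0$ and $r=\eta_{\rm av}^2/\sigma_\eta^2$,}
\begin{equation}
\lim_{W\to0}V(W)=V_0(r)=\frac2\pi\int_0^{\pi/2}\frac{\cos^2\alpha\;d\alpha}{1+(\alpha+\pi r/2)\tan\alpha}.
\label{eq:V0}
\end{equation}

To prove this, write $E=-2\cos k$. Appendix~\ref{app:est} shows that $\rho\to\rho_0=1/(2\pi\sin k)$ almost everywhere in the band and in $L^1$. Independence gives $S=\eta_{\rm av}^2S_1+\sigma_\eta^2\rho$, where $S_1$ is the line for uniform amplitudes. That line has second moment $v$ about $E=-2$, so its weight outside $|E+2|\le\sqrt W$ tends to zero. The Hilbert transform of $\rho_0$ vanishes in the band. By the weak-type inequality, $h\to-\eta_{\rm av}^2/(E+2)$ in measure there, so that
\[
\frac{|h|}{\pi\rho\,\sigma_\eta^2}\to r\cot\frac k2 .
\]

Next, decompose $f=\eta_{\rm av}\sum_j\psi(j)+\sum_j(\eta_j-\eta_{\rm av})\psi(j)$. The first term has mean square $\eta_{\rm av}^2S_1/\rho$, which tends to zero in measure. For fixed $|E|<2$, the positive form $\psi(j)^2+E\psi(j)\psi(j-1)+\psi(j-1)^2$ changes by a factor $1+O(W)$ per site. Normalization then forces $\max_j\psi(j)^2=O(W)$. By the Berry--Esseen theorem, the second term becomes Gaussian with variance $\sigma_\eta^2$.

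Introduce polar coordinates by $|f|/\sigma_\eta=R\cos\alpha$ and $|Z|=R\sin\alpha$. For Gaussian $f$, Eq.~(\ref{eq:B}) is the mean modulus of a product of two correlated Gaussian variables. It equals $2\rho_0\sigma_\eta^2(\cot\alpha+\alpha)$. The radial average of $1-Z^2$ is $\cos2\alpha$. Finally, $\rho_0\,dE=dk/\pi$ and
$\int_0^\pi\ln[a^2+r^2\cot^2(k/2)]\,dk=2\pi\ln(a+r)$. Therefore
\[
V_0(r)=\frac2\pi\int_0^{\pi/2}\cos2\alpha\,\ln\Big(\cot\alpha+\alpha+\frac{\pi r}2\Big)d\alpha ,
\]
and an integration by parts gives Eq.~(\ref{eq:V0}).

Any independent randomness in the amplitudes thus keeps the limiting variance away from zero. The function $V_0$ decreases with $r$, so amplitudes of zero mean are optimal within this class, whatever their distribution.

\subsection{Strong disorder}

\emph{As $W\to\infty$ with $\tau=\kappa W$ fixed,}
\begin{equation}
V\to V_\infty=\E\left[(1-Z^2)\,{\rm Re}\,\Psi\!\left(\frac{1+\mathcal B}2+\frac{i\tau}{2\pi\,\E\eta^2}\right)\right],\qquad
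\mathcal B=\frac{\E'|\eta'^2+\eta\eta'Z'/Z|}{\E\eta^2}.
\label{eq:Vinf}
\end{equation}
Here $\Psi$ is the digamma function, and $\eta,\eta'$ are independent amplitudes. The case $\sigma_\eta=0$ is allowed. The value at $\tau=0$ is the DIT plateau, and the dependence on $\tau$ describes its collapse at $W\sim|\gamma|N$.

For the proof, use the ratios $m_j$ of Eq.~(\ref{eq:ricc}). Integrating successively over $\epsilon_1,\epsilon_2,\dots$ gives $\E|m_1\cdots m_j|^{1/2}\le(C/\sqrt W)^j$. The states in Eq.~(\ref{eq:ricc}) therefore concentrate on one site. For $E=Wy$ with $|y|<1/2$, it follows that $W\rho\to1$ and that $w\to\eta^2$ in distribution.

Fatou's lemma and $\int S=\E\eta^2$ then give $WS\to\E\eta^2\,1_{|y|<1/2}$ in $L^1(dy)$. Hence $Wh\to\E\eta^2\ln[(1-2y)/(1+2y)]$ in measure. Substitute $2y=-\tanh\pi t$ in Eq.~(\ref{eq:V}) and use $\frac\pi2\int{\rm sech}^2(\pi t)\ln(z+it)\,dt=\Psi(z+\frac12)$. This yields Eq.~(\ref{eq:Vinf}).

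\section{Comparison with numerical data}
\label{sec:num}

Let $n(y)$ be the standard Gaussian density, and put $y=|Z/\eta|$. For uniform amplitudes, $\mathcal B={\rm erf}(y/\sqrt2)+2n(y)/y$. When $|\eta|$ is uniformly distributed on $[0,1]$, the term $2[n(0)-n(y)]/y^3$ must be added. Table~\ref{tab} lists the values of the resulting integrals.

\begin{table}[h]
\caption{Spatial variance in units of $\sigma_{\rm ex}^2$. The last column is quoted from Ref.~\cite{GK}, where it was obtained at $N=1000$ in the $J=0$ limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Amplitudes & $W\to0$ & Plateau, Eq.~(\ref{eq:Vinf}) & Plateau, Ref.~\cite{GK}\\ \hline
$\eta_j=1$ & $0$, as $W^{2/3}$ & $0.56$ & $0.56$\\
$\eta_j\in[0,1]$ ($r=3$) & $0.18$ & $0.42$ & $0.42$\\
$\eta_j\in[-1,1]$ ($r=0$) & $0.39$ & $0.42$ & $0.42$
\end{tabular}
\end{ruledtabular}
\end{table}

The plateaus agree to the quoted accuracy. The two random profiles share one plateau because Eq.~(\ref{eq:Vinf}) involves only $|\eta|$. The weak-disorder column is consistent with the other findings of Ref.~\cite{GK}: a deep SSV minimum for uniform amplitudes, a weaker one for $[0,1]$, and almost none for $[-1,1]$. Since $N\to\infty$ is taken first, this column applies to chains much longer than the localization length.

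\section{Conclusions and Outlook}
\label{sec:out}

We have obtained the thermodynamic limit of $\langle\IPR_T^A\rangle$ and of the spatial variance, Eqs.~(\ref{eq:main}) and~(\ref{eq:V}), from the distribution of energies and couplings in the bare Anderson chain. For uniform amplitudes, disorder enhances the variance as $W^{2/3}$. A standing wave gives a parametrically smaller variance, while random amplitudes give the nonzero limit~(\ref{eq:V0}).

The location of the SSV minimum in a finite chain requires a joint limit of $N$ and $W$, which we have not treated. Inserting Eq.~(\ref{eq:23}) and the usual estimate $\langle\sigma_A^2\rangle\sim W^{-4}$ into Eq.~(\ref{eq:GK}) suggests a minimum at $W\sim N^{-3/7}$, with $\langle\sigma_T^2\rangle/\sigma_{\rm ex}^2\sim N^{-2/7}$. This is a conjecture. The prefactor of the $W^{2/3}$ law, the sharp power for a standing wave, and the current through an open chain also remain to be determined.

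\appendix

\section{Detailed derivation of the thermodynamic limit}
\label{app:limit}

Here $W$ is fixed. We use the block method for Poisson statistics~\cite{Minami,GKl} and the scaling limit of the secular function, as in Ref.~\cite{ASW}. We must also follow the couplings $w_n$ and the contribution of remote levels.

\subsection{Known results}

We rely on three facts.
\begin{enumerate}
\item \emph{Localization}~\cite{KS,AW}. On the infinite chain, $H_A$ almost surely has simple pure point spectrum. On that chain and on every finite open chain, $\E\sum_n|\psi_n(i)\psi_n(j)|\le Ce^{-|i-j|/\xi}$, with $C,\xi$ depending only on $W$.
\item \emph{Spectral averaging}~\cite{SW,AW}. The spectral measure of site $j$, integrated over $\epsilon_j\in\mathbb R$, is Lebesgue measure. In particular, $\E\sum_{\mu_n\in I}\psi_n(j)^2\le|I|/W$ for any interval $I$.
\item \emph{Minami's estimate}~\cite{Minami,CGK}. For a chain or ring of $n$ sites, the number $\mathcal N$ of levels in $I$ obeys $\E\,\mathcal N(\mathcal N-1)\le C(n|I|)^2$.
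\end{enumerate}

At fixed $E$, the ratios $m_j=\psi(j)/\psi(j-1)$ of the solution decaying to the right obey $m_j=1/(\epsilon_j-E-m_{j+1})$. Let $m_+=m_1$, and let $m_-$ be its independent counterpart on the left. Join the two decaying solutions at the origin and normalize. The resulting state $\psi_E$ is an eigenstate exactly when $\epsilon_0=E+m_++m_-$. Facts 1 and 2 therefore give
\begin{equation}
\E\sum_n\psi_n(0)^2\,\Phi(\mu_n,\psi_n)=\int dE\;\E\big[p(E+m_++m_-)\,\Phi(E,\psi_E)\big].
\label{eq:ricc}
\end{equation}

This representation shows that $w>0$ almost surely. Define $s_j=\sum_{i\ge j}\eta_i\psi(i)/\psi(j)$, which does not depend on $\epsilon_i$ for $i\le j$. With the other variables fixed, $m_j$ has a continuous distribution through $\epsilon_j$. Since $\eta_1\ne0$, we get $s_1=\eta_1+m_2s_2\ne0$. In $f/\psi(0)$, the only term depending on $\epsilon_1$ is $m_1s_1$, so $f\ne0$.

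Also, $w^2\le C\sum_j(1+j^2)^2\psi(j)^2$ by the Cauchy--Schwarz inequality. Fact 1 then gives $\int w^2d\nu<\infty$.

\subsection{Reduction to independent blocks}

Set $b=\lceil\ln^2N\rceil$ and $\delta=e^{-b/10\xi}$. Call a quantity negligible if it is smaller than every power of $1/N$. Compare two systems that coincide within distance $b$ of a site $j$. The first is an open or infinite chain. The second is a chain or ring of at most $N$ sites. Outside an event of negligible probability, Facts 1 and 3 give
\[
\sum_{|i-j|\ge b}\sum_n|\psi_n(j)\psi_n(i)|\le\delta^8
\]
in the first system, and level spacings of at least $\delta$ in the second.

An eigenstate of the first system with $|\psi_n(j)|\ge\delta$ then has an $\ell^1$ tail of at most $\delta^7$. There are at most $4b$ such states. After truncation, each solves the eigenvalue equation of the second system with error $O(\delta^7)$. Each is therefore within $O(\delta^6)$ of an eigenstate of that system, and orthogonality makes these partners distinct. The values of $(\mu,w,P)$ in each pair differ negligibly.

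The other states of the first system have total weight at most $2b\delta^2+\delta^8$ at $j$. This follows on multiplying $\psi_n(j)^2$ by $\sum_i\psi_n(i)^2=1$ and separating $|i-j|<b$. By completeness, the unpaired states of the second system also have negligible weight at $j$.

Consequently, $X_j=\sum_n\psi_n(j)^2\Phi(\mu_n,w_n,P_n)$ differs negligibly in mean absolute value between the two systems, provided the supremum and Lipschitz constant of $\Phi$ are polynomially bounded in $N$.

Every ring eigenstate has a site $c_n$ of weight at least $1/N$. It is therefore paired with a state of an arc around $c_n$. Up to a negligible tail it lies within distance $b$ of $c_n$, and $w_n\le Cb$. Likewise, $\nu(w>b^2)$ is negligible. Since $\int w^2d\nu<\infty$, we may replace $w$ by $\min(w,b^2)$ below, both on the ring and in $\nu$.

Cut the ring into open blocks with lengths between $N^{1/5}$ and $2N^{1/5}$. Let $T_a[\Phi]$ be the sum of $\Phi$ over the eigenstates of block $a$. These sums are independent. Put $t=N(\mu-E)$ and suppose also that $|\Phi|\le Cb^4/(1+|t|)$. Sum the comparison of $X_j$ over interior sites, and use Fact 2 at the $O(bN^{4/5})$ sites near the cuts. This gives
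\begin{equation}
\E\Big|\sum_{n\in{\rm ring}}\Phi-\sum_aT_a[\Phi]\Big|
+\sum_a\Big|\E\,T_a[\Phi]-N_a\int\Phi\,d\nu\Big|\le Cb^5N^{-1/5}\ln N\to0,
\label{eq:block}
\end{equation}
where $N_a$ is the block length. The choice $\Phi=w\varphi(\mu)/N$ identifies $S$ with the limiting spectral measure stated in Sec.~\ref{sec:model}.

\subsection{Nearby and remote levels}

Take $\Phi(t,w,P)$ bounded, Lipschitz and compactly supported in $t$. For almost every $E$, Lebesgue differentiation gives $N\int\Phi\,d\nu\to\rho\int\overline\Phi\,dt$, simultaneously for a countable family that determines convergence. The position $c_n/N$ can be included as another argument, since it differs from the position of its block by $o(1)$.

By Fact 3, the probability that some block has two levels in a bounded window of $t$ is $O(N^{-4/5})$. The limit theorem for sums of sparse independent point processes~\cite{DVJ} now applies. The points $(t_n,w_n,P_n,c_n/N)$ converge to the process of Sec.~\ref{sec:rich}, with independent positions $y_n$ that are uniform on a circle of unit length.

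For the remote levels, let $\zeta$ be an even Lipschitz cutoff that decreases from $1$ at $|t|\le1$ to $0$ at $|t|\ge2$. Take $\Phi=w[1-\zeta(t/L)]/t$ with $L\ge1$. Then $N\int\Phi\,d\nu$ is, up to a negligible error, an average of truncated Hilbert transforms of $S$. It tends to $h(E)$ for almost every $E$.

The variance of $\sum_aT_a[\Phi]$ is at most $\sum_a\E\,T_a[\Phi]^2$. Split $\Phi$ at $|t|=N^{1/3}$. There are three contributions.
\begin{itemize}
\item The outer part of each $T_a$ is at most $2b^2N^{-2/15}$ in modulus, and the mean moduli sum to at most $Cb^2\ln N$. This contribution vanishes.
\item Products of distinct inner levels contribute at most $Cb^4N^{4/5}(N^{1/5}N^{-2/3})^2=Cb^4N^{-2/15}$, by Fact 3.
\item The diagonal terms are bounded by $\sum_a\E\,T_a[\Phi^2]$. By Eq.~(\ref{eq:block}), its upper limit is at most $2\rho\overline{w^2}/L$ for almost every $E$.
\end{itemize}
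The remote sum thus tends to $h$ in probability when $N\to\infty$ and then $L\to\infty$. In the same limit, $\sum_nw_n[1-\zeta(t_n/L)]/t_n^2$ tends to zero, because its limiting mean is at most $2S/L$.

It follows that $F_N(z)=\sum_nw_n/(t_n-z)$ differs from $h+\sum_nw_n\zeta(t_n/L)/(t_n-z)$ by an error that vanishes in probability, uniformly for bounded $z$. Hence $F_N$ converges in distribution to the function $F$ of Eq.~(\ref{eq:F}), jointly with the marked points.

\subsection{Eigenstates}

By Skorokhod's representation we may assume almost sure convergence, locally uniform away from the poles. Equation~(\ref{eq:sec}) reads $F_N(z)=1/(\gamma N)$. Every root $z_k$ of $F=\kappa$ is simple, so it is a limit of roots of this equation. Since $F_N'\to F'$, we have $A_{nk}^2\to a_{nk}$.

Because $\sum_na_{nk}=1$, finitely many Anderson states carry all but an arbitrarily small part of the norm. They have width $b$ and sit at distinct positions on the scale $N$, so their interference terms vanish. The three observables below are Lipschitz in the norm of the state, uniformly in $N$. Therefore
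\[
\IPR_T^A\to\sum_na_{nk}^2,\qquad
\IPR_T\to\sum_na_{nk}^2P_n,\qquad
\frac{\sigma_T^2}{N^2}\to\frac12\sum_{n,m}a_{nk}a_{mk}\,{\rm dist}^2(y_n,y_m).
\]
The positions are independent of the weights. Averaging over them turns the last expression into $(1-\sum_na_{nk}^2)/24$.

Each of these observables $O$ lies in $[0,1]$. For a continuous, compactly supported $\varphi\ge0$ with unit integral,
\[
\langle O\rangle=\int dE\;\E\sum_k\varphi\big(N(\lambda_k-E)\big)\,O_k .
\]
Fatou's lemma bounds $\liminf\langle O\rangle$ from below by the corresponding Poisson expression, integrated over the energies with $\rho>0$. The same argument applies to $1-O$. The two lower bounds add up to $\int\rho=1$, so both are limits. Equations~(\ref{eq:mecke}) and~(\ref{eq:u}) now give the principal result of Sec.~\ref{sec:sol}.

\section{Weak-disorder estimates for the Anderson chain}
\label{app:est}

\subsection{Absorption line and states below the band}

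Let $X=H_A+2$, and let $\mathbf 1$ be the vector with all components equal to one. For any trial vector $\phi$,
\begin{equation}
\big\|X(X^2+y^2)^{-1/2}\mathbf 1\big\|\le\|\mathbf 1-\phi\|+\|X\phi\|/y .
\label{eq:trial}
\end{equation}
The mean square of the left side, per site, tends to $\Delta(y)$.

Take $n=\lceil y^{-1/2}\rceil$, so that $vn^3\le C$, and let $N$ be a multiple of $n$. The functions $\chi_a(j)=\cos^2[\pi(j-an)/2n]$, supported on $|j-an|\le n$, sum to one. Their first and second differences are $O(n^{-1})$ and $O(n^{-2})$.

Let $\phi_a$ solve $X\phi_a=0$ across the support of $\chi_a$, starting from two values equal to $1$ just to its left. Then $\phi_a(j)=1+\sum_{i<j}(j-i)\epsilon_i\phi_a(i)$, where the sum begins at the second starting site. Since $\phi_a(i)$ depends only on earlier sites, the terms are uncorrelated. Gronwall's inequality gives $\E\phi_a(j)^2\le C$, and then
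\[
\E[\phi_a(j)-1]^2\le Cvn^3,\qquad \E[\phi_a(j+1)-\phi_a(j)]^2\le Cvn .
\]
For $\phi=\sum_a\chi_a\phi_a$ we have $X\phi=\sum_a[X,\chi_a](\phi_a-\mathbf 1)$. Its mean square per site is at most $Cv/n$. Equation~(\ref{eq:trial}) gives $\Delta(y)\le C(vn^3+v/ny^2)\le Cvy^{-3/2}$.

To count states with $x<0$, cut the chain into blocks of $n=\lceil\ell\rceil$ sites. Each cut changes the count by at most two. Let $G$ be the inverse of $X$ on a block without disorder, so that $G_{jj}\le n$. The number of negative eigenvalues of $G^{-1}+\epsilon$ is at most ${\rm tr}(G\epsilon G\epsilon)$, whose mean is at most $vn^3$. Hence $\int_{x<0}\rho\le(2+vn^3)/n\le C/\ell$.

\subsection{Density of states}

Let $q$ be the probability density of $m_\pm$, let $\mathcal K$ be convolution with $p$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$. Stationarity and Eq.~(\ref{eq:ricc}) give
\begin{equation}
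q(m)=m^{-2}(\mathcal Kq)(-E-1/m),\qquad
\rho(E)=\int(\mathcal Kq)(-E-m)\,q(m)\,dm\le\|q\|^2 .
\label{eq:q}
\end{equation}
Starting from $\mathcal Kq\le1/W$ and applying the first equation twice shows that $(1+m^2)q$ is bounded. All integrals below are therefore finite.

Define $\mathcal D(\phi)=\|\phi\|^2-\|\mathcal K\phi\|^2$. The Fourier multiplier of $\mathcal K$ is $\hat p(s)=\sin(Ws/2)/(Ws/2)$. The part $\phi_>$ of $\phi$ with frequencies $|s|>s_0$ thus satisfies
\begin{equation}
\|\phi_>\|^2\le C\,\mathcal D(\phi)/(Ws_0)^2,\qquad 0<s_0\le1/W .
\label{eq:high}
\end{equation}

Take a weight $\varpi(m)=(m-m_0)^2+d^2$, and put $\tilde\varpi(m)=R^2\varpi(1/R)$ with $R=-E-m$. A change of variables in Eq.~(\ref{eq:q}) gives $\int\varpi q^2=\int\tilde\varpi(\mathcal Kq)^2$. Integration by parts in Fourier space gives
\[
\int|(\hat p\hat q)'|^2=\int\hat p^2|\hat q'|^2-\int\hat p\hat p''|\hat q|^2 .
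\]
Since $|\hat p''|\le v$, translation to $m_0$ yields $\int(m-m_0)^2(\mathcal Kq)^2\le\int(m-m_0)^2q^2+v\|q\|^2$.

Suppose that $\tilde\varpi\le\varpi+Cv$. The preceding relations then imply $d^2\mathcal D(q)\le Cv\|q\|^2$, and Eq.~(\ref{eq:high}) becomes
\begin{equation}
\|q_>\|^2\le C\|q\|^2/(ds_0)^2 .
\label{eq:tight}
\end{equation}
The low frequencies contribute at most $s_0/\pi$ to $\|q\|^2$, because $|\hat q|\le1$. Choosing $s_0$ to be a large multiple of $1/d$ gives $\|q\|^2\le C/d$ whenever $d\ge CW$.

Inside the band, choose $\varpi=m^2+Em+1$. Then $\tilde\varpi=\varpi$ and $d=\sin k$, so $\rho\le C/\sin k$. If $\sin k<CW$, the same bound follows from $\rho\le1/W$. This completes Eq.~(\ref{eq:est1}).

On the edge window $I$, choose $\varpi=m^2+Em+1+(m-1)/\ell+(K+2)/\ell^2$. For small $W$,
\[
d^2=x+\frac{K+2}{\ell^2}-\frac{(x+1/\ell)^2}4\ge\frac1{\ell^2},\qquad
\tilde\varpi-\varpi=\frac{x-(R-1)^2}{\ell}+\frac{(K+2)(R^2-1)}{\ell^2}\le\frac C{\ell^3}.
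\]
Since $\ell^{-3}=12v$, we obtain $\rho\le\|q\|^2\le C\ell$ on $I$.

Finally, fix $k/\pi$ irrational and let $W\to0$. Every weak limit of $q$ on the projective line is invariant under $m\mapsto-1/(E+m)$, which is conjugate to an irrational rotation. The limit is therefore $q_0=\sin k/[\pi(m^2+Em+1)]$. Pointwise convergence of $\hat q$ and Eq.~(\ref{eq:tight}) give convergence in $L^2$. Equation~(\ref{eq:q}) then gives $\rho\to\|q_0\|^2=\rho_0$, and Scheff\'e's lemma gives convergence in $L^1(dE)$.

\subsection{Localization at the band edge}

We use the Kunz--Souillard operator~\cite{KS}, $(\mathcal T\phi)(m)=|m|^{-1}(\mathcal K\phi)(-E-1/m)$, for which $\|\mathcal T\phi\|=\|\mathcal K\phi\|$. Since $\psi(j)/\psi(0)=m_1\cdots m_j$ for $j>0$, Eq.~(\ref{eq:ricc}) and reflection symmetry give
\begin{equation}
Q(j)=\int_IdE\int(\mathcal Kq)(-E-m)\,(\mathcal T^{|j|}q)(m)\,dm\le\frac C\ell\,\sup_{E\in I}\|\mathcal T^{|j|}\| .
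\label{eq:QT}
\end{equation}
To bound this norm, we combine an uncertainty principle, in the spirit of Ref.~\cite{SVW}, with a modified norm of the kind used in kinetic theory~\cite{Villani}.

In the variable $t=\ell(m-1)$, the map $m\mapsto-1/(E+m)$ reads $t'=(t+\ell x)/(1-x-t/\ell)$. The function $\chi(t)=1+t/(1+t^2)$ is positive and smooth on the projective line. Uniformly in $t$ and in $E\in I$, for small $W$,
\[
\chi(t')=\chi(t)+\frac{(t^2+\ell^2x)\chi'(t)}\ell+O(\ell^{-2})
\le\chi(t)-\frac1{2\ell}+\frac{C}{\ell(1+t^2)} .
\]
We insert this into $\int\chi\,(\mathcal T\phi)^2dm=\int\chi(t')(\mathcal K\phi)^2dm$.

For the first term, $(\mathcal K\phi)^2\le\mathcal K(\phi^2)$, while $|\chi''|\le2$ gives $\mathcal K\chi\le\chi+v\ell^2=\chi+1/(12\ell)$. For the last term, split $\mathcal K\phi$ at frequency $s_0=\delta_1\ell$. The square of its low-frequency part is bounded pointwise by $s_0\|\phi\|^2/\pi$. Equation~(\ref{eq:high}) then gives
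\[
\int\frac{(\mathcal K\phi)^2}{1+t^2}\,dm\le2\delta_1\|\phi\|^2+\frac{C\ell}{\delta_1^2}\,\mathcal D(\phi).
\]
For a sufficiently small fixed $\delta_1$, these estimates combine to
\[
\int\chi\,(\mathcal T\phi)^2dm\le\int\chi\,\phi^2dm-\frac{\|\phi\|^2}{4\ell}+C_1\mathcal D(\phi).
\]
Since $\|\mathcal T\phi\|^2=\|\phi\|^2-\mathcal D(\phi)$, the quantity $\int(\chi+C_1)\phi^2dm$ decreases by at least $\|\phi\|^2/(4\ell)$ at each application of $\mathcal T$. It is comparable to $\|\phi\|^2$, uniformly in $W$. Hence $\|\mathcal T^j\|\le Ce^{-cj/\ell}$, and Eq.~(\ref{eq:QT}) completes the proof of Eq.~(\ref{eq:est2}).

\end{document}
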